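# A short proof of Meyer's dichotomy for finite simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved that every finite simplicial complex is either Hom-contractible or Hom-universal. We give a direct proof that uses no theorem of universal algebra. Its core is a double extremal choice: take a smallest subcomplex carrying a homotopically non-trivial sphere, and thicken one of its edges as much as possible. Only textbook topology is quoted. The argument also shows that a complex with a Taylor polymorphism has contractible components, with no finiteness assumption.

## 1. The theorem and its known proofs

Complexes are abstract simplicial complexes, finite except in Theorem 5. We use the same letter for a complex and its vertex set. We write $|Y|$ for the geometric realization and $\#P$ for cardinality.

Fix a complex $B$. An *instance* consists of a complex $A$, a set $\alpha\subseteq A$, and a map $\rho$ from a subset of $A$ to $B$. Its *solution set* $R\subseteq B^\alpha$ consists of the restrictions to $\alpha$ of the simplicial maps $A\to B$ that extend $\rho$. For $F\subseteq B^\alpha$ put
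$$\operatorname{box}(F)=\prod_{v\in\alpha}\{s_v:s\in F\}.$$
Let $K(R)$ be the complex on $R$ in which a non-empty set $F$ is a face if and only if $\operatorname{box}(F)\subseteq R$. This is Meyer's complex $\operatorname{Hom}^{\mathrm{SC}}_{\alpha,\rho}(A,B)$.

The complex $B$ is *Hom-contractible* if, for every instance, all components of $K(R)$ are contractible. It is *Hom-universal* if every finite complex is homotopy equivalent to $K(R)$ for some instance.

**Theorem 1** (Meyer [8, Theorem 3.1]). *Every finite simplicial complex is either Hom-contractible or Hom-universal, and not both.*

### Previous proofs

Schnider and Weber [10] proved a dichotomy of this kind for Boolean constraint satisfaction problems. Meyer's proof of Theorem 1 splits according to whether $B$ has a Taylor polymorphism.

- If it has one, he applies the cyclic term theorem of Barto and Kozik [1]. He then contracts spheres using specially built triangulations.
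- If it has none, he interprets 3-SAT in $B$ using Taylor's theorem [11], Birkhoff's theorem and the Inv–Pol correspondence. He then transfers the universality of 3-SAT from [10].

The simplest earlier route I know replaces the first half by the argument of Meyer and Opršal [9], which extends a theorem of Larose and Zádori [7]. That argument avoids cyclic terms. It passes to posets, relaxes the Taylor identities to inequalities, and uses the rigidity of ramified posets and Taylor's theorem that the fundamental group is abelian. For the second half, [9] refers to [8].

### What is new

The new ingredient is the proof of Lemma 2. It goes straight from a non-contractible component to two sets of vertices that can serve as "false" and "true". As a result, the proof of Theorem 1 needs no Taylor or cyclic operations, clone homomorphisms, posets, retracts or triangulated spheres. It does not need $\pi_1$ to be abelian.

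Lemmas 3 and 4 are short versions of known ideas, proved here in full. Lemma 3 is the reduction from powers to a single coordinate, due to Bulatov and Jeavons [4] and also used in [8]. Lemma 4 combines the standard instance from the Inv–Pol correspondence [3, 5] with the encoding of faces by characteristic vectors used in [10]. Within Lemma 2, the computation in Step 2 is classical (compare [7, 11]), and multimaps are the usual multihomomorphisms of topological combinatorics.

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 gives further consequences, including the extension of contractibility to infinite complexes.

## 2. Tools

We quote three textbook facts.

- **Whitehead's theorem** [6, Theorem 4.5]. A connected complex whose homotopy groups all vanish is contractible.
- **Products** [6, Proposition 4.2]. The projections identify $\pi_k(Z^n,(a,\dots,a))$ with $\pi_k(Z,a)^n$.
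- **The nerve theorem** [2, Theorem 10.6]. Let a complex be the union of finitely many subcomplexes $K_v$, all of whose non-empty intersections are contractible. Then it is homotopy equivalent to the *nerve*, whose non-empty faces are the sets $\sigma$ with $\bigcap_{v\in\sigma}K_v\ne\emptyset$.

Recall also that two maps into $|Y|$ are homotopic, along straight lines, if at each point their two values lie in a common simplex.

For an $n$-ary operation $f$, write $f(F_1,\dots,F_n)=\{f(y_1,\dots,y_n):y_i\in F_i\}$. A *polymorphism* of a complex $Y$ is an operation $f$ on its vertices such that

- $f(F_1,\dots,F_n)$ is a face whenever $F_1,\dots,F_n$ are faces, and
- $f(y,\dots,y)=y$ for every vertex $y$.

Thus **all polymorphisms in this paper are idempotent**. The first condition says that $f$ is simplicial on the product complex $Y^n$, whose faces are the sets all of whose projections are faces.

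**Definition.** Let $P,Q$ be disjoint non-empty sets and let $D=P\cup Q$. A position $i$ is a *dictator* of $f$ on $(P,Q)$ if
$$f(D,\dots,P,\dots,D)\subseteq P\qquad\text{and}\qquad f(D,\dots,Q,\dots,D)\subseteq Q,$$
where $P$ and $Q$ stand in position $i$ and $D$ stands in all other positions. A *dictatorial pair* of a complex $Y$ is a pair of disjoint non-empty sets of vertices on which every polymorphism of $Y$ has a dictator.

## 3. The proof

**Lemma 2.** *A finite complex $Y$ with a non-contractible component has a dictatorial pair.*

*Proof.* **Step 1: a smallest carrier of a sphere.** By Whitehead's theorem there are $k\ge1$, a subcomplex $X\subseteq Y$, a vertex $a\in X$, and a map $\gamma:(S^k,*)\to(|X|,a)$ that is not null-homotopic in $|Y|$. Choose them so that $X$ has as few vertices as possible. Since $S^k$ is connected and $\gamma$ is not constant, $a$ lies in an edge $\{a,b\}$ of $X$, with $b\neq a$.

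Call a simplicial map $u:X\to Y$ *essential* if $|u|\circ\gamma$ is not null-homotopic. The inclusion is essential. Moreover:

> **(1)** Every essential map is injective.

Otherwise the subcomplex $u(X)$, with the vertex $u(a)$ and the map $|u|\circ\gamma$, would be a smaller choice.

**Step 2: one position carries the sphere.**

> **(2)** Let $u$ be essential, let $c=u(a)$, and let $f$ be an $n$-ary polymorphism of $Y$. Then for some $i$ the map $u_i(x)=f(c,\dots,u(x),\dots,c)$, with $u(x)$ in position $i$, is essential.

Using barycentric coordinates, define $\Phi:|X|^n\to|Y|$ by
$$\Phi(\lambda^1,\dots,\lambda^n)=\sum_{x_1,\dots,x_n\in X}\lambda^1_{x_1}\cdots\lambda^n_{x_n}\,f\big(u(x_1),\dots,u(x_n)\big).$$
This point lies in $|Y|$ because $f$ sends products of faces to faces. With $\lambda$ in position $i$, we have $\Phi(a,\dots,\lambda,\dots,a)=|u_i|(\lambda)$.

If $\lambda$ lies in the simplex spanned by a face $F$, then $\Phi(\lambda,\dots,\lambda)$ lies in the simplex spanned by $f(u(F),\dots,u(F))$. By idempotence, so does $|u|(\lambda)$. Hence $\lambda\mapsto\Phi(\lambda,\dots,\lambda)$ is homotopic to $|u|$ relative to $a$.

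In $\pi_k(|X|^n)$, the class of $(\gamma,\dots,\gamma)$ is the product of the $n$ classes of the maps $(a,\dots,\gamma,\dots,a)$. Applying $\Phi$ gives
$$[\,|u|\circ\gamma\,]=[\,|u_1|\circ\gamma\,]\cdots[\,|u_n|\circ\gamma\,]\qquad\text{in }\pi_k(|Y|,c).$$
The left side is non-trivial, so some factor is non-trivial. This proves (2).

**Step 3: thickening.** A *multimap* $U$ assigns to each vertex $x\in X$ a non-empty set $U(x)\subseteq Y$, so that $U(F)=\bigcup_{x\in F}U(x)$ is a face of $Y$ for every face $F$ of $X$. A *selection* of $U$ is a map $u$ with $u(x)\in U(x)$ for all $x$. Selections are simplicial, and any two are homotopic along straight lines. Call $U$ *essential* if one, and hence every, selection is essential.

> **(3)** Let $U$ be an essential multimap, let $D=U(a)\cup U(b)$, and let $f$ be a polymorphism of $Y$. Then for some $i$ the assignment $U_i(x)=f(D,\dots,U(x),\dots,D)$, with $U(x)$ in position $i$, is an essential multimap.

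Indeed, $D$ is a face, so $U_i(F)=f(D,\dots,U(F),\dots,D)$ is a face whenever $F$ is. If $u$ is a selection of $U$, then $u(a)\in D$, so $u_i$ is a selection of $U_i$. Now apply (2).

**Step 4: a thickest edge.** The multimap $x\mapsto\{x\}$ is essential. Choose an essential multimap $U$ that maximizes $\#U(a)+\#U(b)$, and put $P=U(a)$ and $Q=U(b)$. These sets are disjoint, since otherwise some selection would violate (1).

Let $f$ be a polymorphism and take $i$ from (3). Idempotence gives $U_i(a)\supseteq P$ and $U_i(b)\supseteq Q$. By maximality, both inclusions are equalities. This says that $i$ is a dictator of $f$ on $(P,Q)$. ∎

**Lemma 3.** *Let $P,Q\subseteq B^\alpha$ be disjoint and non-empty, with $\alpha$ finite. Suppose that every polymorphism of $B$, acting coordinatewise, has a dictator on $(P,Q)$. Then $B$ has a dictatorial pair.*

*Proof.* Choose $p\in P$ and $q\in Q$ so that the set $J$ of coordinates where they agree is as large as possible. Pick $j\in\alpha\setminus J$ and put
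$$P'=\{s_j:s\in P,\ s|_J=p|_J\},\qquad Q'=\{s_j:s\in Q,\ s|_J=p|_J\}.$$
These sets contain $p_j$ and $q_j$ respectively, and they are disjoint by the maximality of $J$.

Let $i$ be a dictator of $f$ on $(P,Q)$. Given arguments for $f$ in $P'\cup Q'$, lift each to a tuple in $P$ or $Q$, respectively, that agrees with $p$ on $J$. The value of $f$ on these tuples again agrees with $p$ on $J$, by idempotence. It lies in whichever of $P,Q$ contains the $i$-th tuple. Reading off coordinate $j$ shows that $i$ is a dictator of $f$ on $(P',Q')$. ∎

**Lemma 4.** *A complex $B$ with a dictatorial pair $(P,Q)$ is Hom-universal.*

*Proof.* Let $C$ be a complex with non-empty vertex set $V$. For $s\in(P\cup Q)^V$ put $\operatorname{supp}s=\{v:s_v\in Q\}$, and let
$$R=\{s\in(P\cup Q)^V:\operatorname{supp}s\text{ is a non-empty face of }C\}.$$
Applying a polymorphism coordinatewise to members of $R$ gives a tuple in $(P\cup Q)^V$ with the same support as the dictator's argument. So $R$ is closed under polymorphisms.

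*The set $R$ is a solution set.* List $R$ as $s^1,\dots,s^n$. Take $A=B^n$, and define $\rho$ on the diagonal by $\rho(y,\dots,y)=y$. The simplicial maps $A\to B$ extending $\rho$ are exactly the $n$-ary polymorphisms.

Let $\alpha$ consist of the vertices $(s^1_v,\dots,s^n_v)$ for $v\in V$. These are distinct because every singleton occurs as a support, so we may identify $\alpha$ with $V$. The restriction of a polymorphism $f$ to $\alpha$ is then $f(s^1,\dots,s^n)$, which lies in $R$. The $i$-th projection restricts to $s^i$. So the solution set is exactly $R$.

*The complex $K(R)$ is homotopy equivalent to $C$.* Let $F\subseteq R$ be non-empty. The supports of the tuples in $\operatorname{box}(F)$ are exactly the sets between $\bigcap_{s\in F}\operatorname{supp}s$ and $\bigcup_{s\in F}\operatorname{supp}s$. Hence $F$ is a face if and only if this intersection is non-empty and this union is a face of $C$.

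In particular, $K(R)$ is the union of the subcomplexes $K_v$ induced on the sets $\{s\in R:v\in\operatorname{supp}s\}$. For non-empty $\sigma\subseteq V$, the intersection $K_\sigma=\bigcap_{v\in\sigma}K_v$ is non-empty exactly when $\sigma$ is a face of $C$. So the nerve is $C$.

If $\sigma$ is a non-empty face, pick $z\in R$ with support $\sigma$. Adding $z$ to a non-empty face of $K_\sigma$ leaves the union of the supports unchanged and makes their intersection $\sigma$. Thus $K_\sigma$ is a cone with apex $z$, and the nerve theorem gives $K(R)\simeq C$.

*The empty complex.* The complex $B$ is not a full simplex. Otherwise the binary minimum for a linear order would be a polymorphism, and it has no dictator because $\min(p,q)=\min(q,p)$. So the full simplex $A$ on the vertices of $B$, with $\rho$ the identity, has empty solution set. ∎

**Proof of Theorem 1.** Suppose that $B$ is not Hom-contractible. Take an instance whose complex $K(R)$ has a non-contractible component. By Lemma 2, $K(R)$ has a dictatorial pair $(P,Q)$.

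Let $f$ be a polymorphism of $B$. If $g_1,\dots,g_n:A\to B$ are simplicial and extend $\rho$, then the same holds for $f(g_1,\dots,g_n)$. So $f$ acts coordinatewise on $R$. For non-empty faces $F_1,\dots,F_n$ of $K(R)$, the set $f(\operatorname{box}(F_1),\dots,\operatorname{box}(F_n))$ is a Cartesian product contained in $R$. It is therefore a face, and it contains $f(F_1,\dots,F_n)$.

Thus $f$ acts as a polymorphism of $K(R)$, and so it has a dictator on $(P,Q)$. By Lemmas 3 and 4, $B$ is Hom-universal.

Finally, a Hom-universal complex realizes the circle, so it is not Hom-contractible. ∎

## 4. Further consequences

Nothing in this section is needed for Theorem 1.

### Other criteria for universality

If $B$ itself has a non-contractible component, then it is Hom-universal by Lemmas 2 and 4. The same conclusion holds if, for some instance, the subcomplex of the product $B^\alpha$ induced on $R$ has a non-contractible component. Indeed, polymorphisms of $B$ act as polymorphisms of that complex too, so Lemmas 2–4 apply. This is [8, Theorem 3.2].

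### Relational structures

Let $B$ be a finite relational structure whose only endomorphism is the identity. Then all homomorphisms $B^n\to B$ are idempotent. Define instances using structures and homomorphisms, with no map $\rho$.

The proof of Theorem 1 applies unchanged, apart from the construction of the empty complex. For that, let $A$ be a single point on which all relations hold. A homomorphism $A\to B$ would give a constant endomorphism of $B$, which is impossible because a dictatorial pair forces $\#B\ge2$. This proves the topological dichotomy for structures in [8, Section 9.2].

### Taylor polymorphisms and infinite complexes

A polymorphism $t$ is *Taylor* if, for each position $i$, it satisfies an identity
$$t(z_1,\dots,z_n)=t(z'_1,\dots,z'_n)$$
in two variables $x,y$, with $z_i=x$ and $z'_i=y$.

Meyer notes that both earlier proofs of contractibility use finiteness, and he deduces the locally finite case from the finite one [8, Section 9.6]. Our argument needs neither assumption.

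**Theorem 5.** *If a simplicial complex $Y$, finite or infinite, has a Taylor polymorphism, then all its components are contractible.*

*Proof.* Suppose not. The image of a sphere is compact, so it lies in a finite subcomplex. Hence Steps 1–3 of Lemma 2 apply, with $X$ finite. Apply (3) to $U(x)=\{x\}$ and the Taylor polymorphism, obtaining an essential multimap $U_i$. The $i$-th Taylor identity, evaluated at $x=a$ and $y=b$, shows that $U_i(a)$ meets $U_i(b)$. This contradicts (1). ∎

We can also recover Meyer's description of the dividing line. The converse direction below is the classical construction of Taylor operations [4, 11], included for completeness.

**Corollary 6.** *A finite complex $B$ is Hom-contractible if and only if it has a Taylor polymorphism.*

*Proof.* A Taylor polymorphism of $B$ acts as one on every $K(R)$, so Theorem 5 gives one direction.

Conversely, let $B$ be Hom-contractible. Let $E\subseteq B^{B\times B}$ be the set of binary polymorphisms, and let $x,y\in E$ be the two projections. Polymorphisms act on $E$ coordinatewise. By Lemmas 3 and 4, for each pair of disjoint non-empty subsets of $E$, some polymorphism has no dictator on that pair. Make a finite list containing one such polymorphism for each pair, together with all members of $E$.

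By idempotence, any two polymorphisms $f$ and $h$ both arise by identifying variables in
$$f*h=f\big(h(z_{11},\dots,z_{1m}),\dots,h(z_{\ell1},\dots,z_{\ell m})\big).$$
So every listed operation arises from a single polymorphism $g$, say of arity $n$, by identifying variables. It follows that $g(\{x,y\},\dots,\{x,y\})=E$. Also, $g$ has no dictator on any pair in $E$, because having a dictator survives the identification of variables.

Fix positions $i$ and $j$. Let $P$ and $Q$ be the sets of values $g(z)$, for $z\in\{x,y\}^n$, with $z_j=x$ and $z_j=y$ respectively. Then $P\cup Q=E$. The values of $g*g$ on arrays over $\{x,y\}$ with $z_{ij}=x$, and with $z_{ij}=y$, form the sets
$$P'=g(E,\dots,P,\dots,E)\supseteq P,\qquad Q'=g(E,\dots,Q,\dots,E)\supseteq Q,$$
with $P$ and $Q$ in position $i$.

If $P'$ and $Q'$ were disjoint, then $P'=P$ and $Q'=Q$, so $i$ would be a dictator of $g$ on $(P,Q)$. Hence they meet, which gives a Taylor identity for $g*g$ at position $(i,j)$. ∎
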